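# Exponentially Long Transport of DNA Breathers by a Moving Enzyme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breather trapping by a moving enzyme has been studied in the Peyrard-Bishop model by collective coordinates. Here it is proved for the lattice equations themselves. Every sufficiently wide analytic defect of reduced coupling carries a finite-energy breather of small amplitude $\epsilon$ for a time $e^{b/\epsilon}$, during which small perturbations grow at most polynomially. The same holds for free moving breathers. Contrary to earlier conclusions, the speed of the enzyme deepens the trap, and a defect of increased coupling can also carry a breather.

## 1. Introduction

A gene cannot be transcribed until the strands of DNA have come apart, and RNA-polymerase, which reads it, does not stay in one place. Englander *et al.* [1980] suggested that open states are nonlinear waves. It is then natural to ask whether an enzyme can hold such a wave and take it along. In the chain of Peyrard & Bishop [1989] the waves are breathers.

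Forinash *et al.* [1994] and Cuevas *et al.* [2002] studied collisions of breathers with a fixed impurity. Ting & Peyrard [1996] represented the enzyme by an extended change of the coupling constant, and Ting [1997] let this defect move. From a collective coordinate ansatz he concluded that trapping requires a reduced coupling, and that the speed matters only through the breather-defect distance. The ansatz leaves out radiation, so it cannot say how long a trapped breather lives.

Rigorous results are strongest for breathers at rest. MacKay & Aubry [1994] constructed them, and Bambusi [1996] and Pelinovsky *et al.* [2019] proved stability over exponentially long times at weak coupling. For moving pulses, Giannoulis & Mielke [2004] justified the nonlinear Schrödinger (NLS) approximation up to times of order $\epsilon^{-2}$. Iooss & Kirchgässner [2000] and James & Sire [2005] found exact travelling solutions of homogeneous chains, with commensurate period and speed and with exponentially small nondecaying tails. Dohnal *et al.* [2023] and Le Coz *et al.* [2025] constructed pulses with small tails in periodic media. These are existence results.

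The closest stability theorem is that of Bernier & Faou [2018], for the homogeneous discrete NLS equation. It controls travelling waves up to times that correspond here to about $\epsilon^{-4}$, and the authors mention exponentially long times as an expectation. I know of no such theorem for a moving defect.

The first purpose of this paper is to reach exponentially long times in the full Peyrard-Bishop lattice, with or without a moving defect. No commensurability, symmetry or spectral nondegeneracy is assumed. The second purpose is to find defects to which the result applies, and so to revise the two conclusions of Ting [1997].

## 2. The Peyrard-Bishop DNA Model

The stretching $y_n$, $n\in\mathbb Z$, of the base pairs obeys

$$\ddot y_n-k_{n+1}(y_{n+1}-y_n)+k_n(y_n-y_{n-1})+V'(y_n)=0,\qquad V(y)=(e^{-y}-1)^2. \tag{1}$$

The enzyme is a defect of width of order $1/\epsilon$ moving at speed $c$:

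$$k_n(t)=k(\epsilon(n-ct)),\qquad k(X)=Ka(X),\qquad c=\epsilon Kv/\sqrt2 .$$

The number $K>0$, the real number $v$ and the real function $a$ are fixed. We assume that, for some $\sigma_0>0$,

$$\inf k>0,\qquad \sup k<\tfrac58,\qquad \int e^{\sigma_0|q|}\,|\widehat{(a-1)}(q)|\,dq<\infty. \tag{2}$$

Thus $a$ is analytic and tends to $1$ at infinity, but the defect need not be weak. The second condition says that the top of the phonon band, $\omega_1=(2+4\sup k)^{1/2}$, is less than $3/2$ times its bottom, $\sqrt2$. The values $0.13$ to $0.15$ quoted for DNA by Ting & Peyrard [1996] satisfy it.

In the frame of the enzyme, the NLS equation for the envelope conserves $\int|u|^2$ and

$$\mathcal E(u)=\int\Big(a|u'|^2-2v\,\mathrm{Im}(\bar uu')-|u|^4\Big)dX .$$

Fix $M>0$ and let $\Sigma=\{u\in H^1(\mathbb R;\mathbb C):\int|u|^2=M\}$. With distances measured in $H^1$, call a nonempty bounded set $\mathcal G\subset\Sigma$ a *trap of radius* $\rho>0$ if

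$$\inf\{\mathcal E(u):u\in\Sigma,\ \rho\le \operatorname{dist}(u,\mathcal G)\le3\rho\}>\inf_{\mathcal G}\mathcal E. \tag{3}$$

Write $\|y(t)\|_*=\|y(t)\|_{\ell^2}+\|\dot y(t)\|_{\ell^2}$.

**Theorem.** *Assume (2), and let $\mathcal G$ be a trap of radius $\rho$. There are $b,C,\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$ there exist a frequency $\Omega=\sqrt2+O(\epsilon^2)$, an envelope $u$, and a real profile $U(X,\theta)$, $2\pi$-periodic in $\theta$, with*

$$\operatorname{dist}(u,\mathcal G)\le\rho+C\epsilon,\qquad \sup\big|U-\sqrt K\,\mathrm{Re}(ue^{-i\theta})\big|\le C\epsilon^{1/2},$$

*such that the sequence*

$$Y_n(t)=\epsilon\,U(\epsilon(n-ct),\Omega t)$$

*lies in $\ell^2$ and is stable in this sense. If $1\le T\le e^{b/\epsilon}$ and $y$ solves (1) with $\delta=\|y(0)-Y(0)\|_*\le T^{-9}/C$, then*

$$\|y(t)-Y(t)\|_*\le CT^4\delta+e^{-b/\epsilon}\qquad(0\le t\le T). \tag{4}$$

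Taking $\delta=0$ gives an exact finite-energy solution that travels with the enzyme for a time $e^{b/\epsilon}$ and keeps its shape up to an exponentially small error.

Section 2.1 finds traps, and Sections 2.2 to 2.5 prove the theorem. Throughout, $\epsilon$ is small and constants $C$ do not depend on it.

### 2.1. Traps of a moving defect

Let $M=2\eta$, $\varphi(X)=\eta\operatorname{sech}\eta X$ and $\phi_\zeta(X)=e^{ivX}\varphi(X-\zeta)$.

**Proposition.**

(i) *If $a\le1$ and $a\not\equiv1$, then for every $M$ and $v$ the minimizers of $\mathcal E$ on $\Sigma$ form a nonempty compact set, which is a trap of every radius. The binding energy $\Delta=-M^3/12-v^2M-\min_\Sigma\mathcal E$ is positive and strictly increasing in $|v|$, and $\Delta/v^2\to M(1/\inf a-1)$ as $|v|\to\infty$.*

(ii) *If $a\equiv1$, the set of all $e^{i\alpha}\phi_\zeta$ is a trap of every radius.*

(iii) *Let $a=1+\kappa g$, and suppose that $\Phi(\zeta)=\int g|\phi_\zeta'|^2$ has a strict local minimum at $\zeta_0$. For each small $\rho$, the circle $\{e^{i\alpha}\phi_{\zeta_0}\}$ is a trap of radius $\rho$ for all sufficiently small $\kappa>0$.*

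*Proof.* The substitution $u=\psi\exp(iv\int_0^X dX'/a)$ is an isomorphism of $H^1$. On $\Sigma$ it gives

$$\mathcal E(u)+v^2M=\tilde{\mathcal E}(\psi):=\int\Big(a|\psi'|^2-v^2(a^{-1}-1)|\psi|^2-|\psi|^4\Big)dX. \tag{5}$$

So motion turns a soft region into a potential well. For $a\equiv1$, Cazenave & Lions [1982] showed that the minimum of $\tilde{\mathcal E}$ is $-M^3/12$, and that minimizing sequences approach the translates and phase rotations of $\varphi$ in $H^1$. This proves (ii).

For (i), testing with $\varphi$ gives $E_*:=\inf_\Sigma\tilde{\mathcal E}<-M^3/12$. A minimizing sequence $\psi_j$ is bounded in $H^1$ by the Gagliardo-Nirenberg inequality. Pass to a weak limit $\psi$ of mass $M'$, and put $r_j=\psi_j-\psi$. The lemma of Brezis & Lieb [1983] gives $\tilde{\mathcal E}(\psi_j)=\tilde{\mathcal E}(\psi)+\tilde{\mathcal E}(r_j)+o(1)$. Rescaling $\psi$ to mass $M$ shows that $\tilde{\mathcal E}(\psi)\ge(M'/M)E_*$.

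Since $r_j\to0$ locally uniformly, it can be cut off on any fixed interval at an energy cost of at most $o(1)$. As $a\to1$ at infinity, $\liminf\tilde{\mathcal E}(r_j)\ge-(M-M')^3/12$. Hence

$$(1-M'/M)E_*\ge-(1-M'/M)M^3/12,$$

which forces $M'=M$. Then $r_j\to0$ in $L^2$ and $L^4$, and the splitting gives $r_j'\to0$ in $L^2$. Minimizing sequences are therefore precompact, which implies (3).

By analyticity, $a<1$ almost everywhere. Using the minimizer for one speed as a test function in (5) for a larger speed shows that $\Delta$ increases strictly. The limit follows from $a^{-1}-1\le1/\inf a-1$ and from test functions concentrated near the minimum of $a$.

If (iii) failed, there would be $\kappa_j\to0$ and $u_j$ in the shell of (3) with $\mathcal E(u_j)\le\mathcal E(\phi_{\zeta_0})+\kappa_j^2$. Then $\int g|u_j'|^2\le\Phi(\zeta_0)+\kappa_j$, and $u_j$ is a minimizing sequence for the problem with $a\equiv1$. So $u_j-e^{i\alpha_j}\phi_{\zeta_j}\to0$. For small $\rho$, any limit point $\zeta$ of $\zeta_j$ is close to $\zeta_0$ but different from it, and $\Phi(\zeta)\le\Phi(\zeta_0)$. This is a contradiction. ∎

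For the rectangular defect $g=1_{[-l,l]}$, the function $\Phi$ is the defect term of the Hamiltonian of Ting & Peyrard [1996]. It is even, and

$$\Phi''(0)=4\varphi(l)\varphi'(l)\big(\eta^2+v^2-2\varphi(l)^2\big).$$

This is positive exactly when

$$v^2<\eta^2\big(2\operatorname{sech}^2\eta l-1\big). \tag{6}$$

Smoothing $g$ with a narrow Gaussian preserves the sign and gives a defect satisfying (2). Thus a weak *stiff* defect with $\cosh^2\eta l<2$ carries a breather below the critical speed (6). Above that speed, nearby translates have lower energy and the centred trap disappears.

The earlier condition $\kappa<0$ came from requiring $\dot\zeta=0$ after cancelling the soliton momentum. That step omits turning points at which the momentum itself vanishes.

### 2.2. Construction of the travelling breather

We remove lattice aliasing by a truncation, in the spirit of Bernier & Faou [2018]. Higher harmonics are eliminated by a Lyapunov-Schmidt reduction, as in Bambusi *et al.* [2010].

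Functions of $(X,\theta)$ are expanded in $e^{i(qX-m\theta)}$, and $\xi=\epsilon q$ is the lattice wave number. The scalar product is $\langle f,h\rangle=(2\pi)^{-1}\iint f\bar h\,dX\,d\theta$, with norm $\|\cdot\|$. Let $\Pi$ project onto $|\xi|\le\pi$, and $Q$ onto $m\ne\pm1$. Functions in the range of $\Pi$ are called band-limited. Put

$$J=i\partial_\theta,\qquad B=-i\epsilon c\,\partial_X,\qquad D=\Omega J+B,$$

$$\nabla f(X)=f(X)-f(X-\epsilon),\qquad L=\nabla^*k\nabla .$$

The symbol of $D$ is $m\Omega+c\xi$. Substituting $Y$ into (1) leaves the residual $\epsilon F$, sampled on the lattice, where

$$F=(-D^2+2+L)U+\epsilon G(U),\qquad G(U)=\epsilon^{-2}\big(V'(\epsilon U)-2\epsilon U\big)=-3U^2+O(\epsilon U^3).$$

**Weights.** We use exponential weights in the manner of Combes & Thomas [1973], but in wave number. Suppose that $A$ is a bounded Fourier multiplier plus an integral operator whose Fourier kernel is bounded by $\mathcal N(q-q',m-m')$, with $\sum_m\int e^{\sigma|q|}\mathcal N\,dq\le C$. Young's inequality gives two facts.

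- **(W1)** If $\log w(q)$ has Lipschitz constant $s\le\sigma/2$, then $\|wAw^{-1}-A\|\le Cs$.
- **(W2)** Any part of the kernel supported in $|\xi-\xi'|\ge\xi_0$ has norm at most $Ce^{-\sigma\xi_0/\epsilon}$.

For $0\le\sigma\le s$ define

$$w_\sigma=(1+s|q|)e^{\sigma|q|},\qquad \|f\|_\sigma=\|w_\sigma(1+|J|)f\| .$$

Fix $s\le\sigma_0/4$ so small that $\|w_\sigma kw_\sigma^{-1}-k\|\le\frac12\inf k$. These are Banach algebra norms, uniformly in $\sigma$, and $\|f\|_0$ controls $\sup_\theta\|f(\cdot,\theta)\|_{H^1}$.

Let $\Lambda=\Pi(-D^2+2+L)\Pi$, with $\Omega$ near $\sqrt2$. The real part of $w_\sigma\Lambda w_\sigma^{-1}$ is at least $1$ for $m=0$, and at most $-m^2/C$ for $|m|\ge2$. Hence

$$\|(1+|J|)^2\Lambda^{-1}Q\Pi f\|_\sigma\le C\|f\|_\sigma. \tag{7}$$

**The functional.** Put $N_0=KM/2$. For real band-limited $U$, define $\Omega=\Omega(U)$ by fixing the action, $\langle DU,JU\rangle=\sqrt2N_0$. Routh's function is

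$$R(U)=\tfrac12\Omega^2\|JU\|^2-\tfrac12\|BU\|^2+\tfrac12\langle LU,U\rangle+\epsilon^{-2}\langle V(\epsilon U),1\rangle .$$

Introduce

$$A=L+V''(\epsilon U),\qquad P(z)=A-(D+z)^2,\qquad P_0(z)=\Pi P(z)\Pi,\qquad e_0=JU/\|JU\| .$$

Differentiating the constraint gives $\Omega'(U)h=-2\langle h,DJU\rangle/\|JU\|^2$. It follows that

$$R'(U)=\Pi F,\qquad R''(U)=\mathcal H:=P_0(0)+4\langle\,\cdot\,,De_0\rangle De_0 .$$

The function $De_0$ is real. Also $\langle De_0,e_0\rangle=0$, because $U$ is real and the symbol of $D$ is odd.

**Reduction.** For band-limited $u(X)$, let $u_\epsilon$ be obtained from $u$ by the multiplier $i\xi/(1-e^{-i\xi})$. Then

$$\nabla u_\epsilon=\epsilon u',\qquad \|u_\epsilon-u\|_{L^2}\le C\epsilon\|u'\|_{L^2}.$$

Set $U_1=\sqrt K\,\mathrm{Re}(u_\epsilon e^{-i\theta})$ and $\nu=\|U_1\|^2-N_0$. Let $\mathcal O$ be the set of band-limited $u$ with $\operatorname{dist}(u,\mathcal G)<2\rho$ and $|\nu|<\nu_0$, where $\nu_0$ is small and fixed.

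Write $U=U_1+W$ with $W=Q\Pi W$. The equation $Q\Pi F=0$ reads

$$W=-\epsilon\Lambda^{-1}Q\Pi G(U_1+W), \tag{8}$$

with $\Lambda$ evaluated at $\Omega(U_1+W)$. On a ball $\|W\|_0\le C\epsilon$ we have $\Omega=\sqrt2+O(|\nu|+\epsilon^2)$, and by (7) the right side is a contraction. The solution is smooth in $u\in\mathcal O$, with bounded derivatives at each fixed $\epsilon$. It satisfies

$$\|(1+|J|)^2W\|_0\le C\epsilon. \tag{9}$$

Both $L$ and $1-\Pi$ are $O(\epsilon)$ as maps from $H^1$ to $L^2$. So (8) gives $\|(1+|J|)(W-\epsilon W_*)\|\le C\epsilon(|\nu|+\epsilon)$, where

$$W_*=3(2-2J^2)^{-1}U_1^2=\tfrac K4\big(3|u_\epsilon|^2-\mathrm{Re}(u_\epsilon^2e^{-2i\theta})\big).$$

We have $V=y^2-y^3+\frac7{12}y^4+O(y^5)$. Up to errors $O(\epsilon^2(|\nu|+\epsilon))$, therefore,

$$\begin{aligned}
\tfrac12\Omega^2\|JU\|^2&=\frac{N_0^2}{N_0+\nu}-\tfrac12K^2\epsilon^2v\,\mathrm{Im}\!\int\bar uu'-\epsilon^2\|JW_*\|^2,\\
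\tfrac12\langle LU,U\rangle-\tfrac12\|BU\|^2&=\tfrac14K^2\epsilon^2\int a|u'|^2,\\
\epsilon^{-2}\langle V(\epsilon U),1\rangle&=N_0+\nu+\epsilon^2\Big(\|W_*\|^2-3\langle U_1^2,W_*\rangle+\tfrac7{12}\langle U_1^4,1\rangle\Big).
\end{aligned}$$

In units of $\epsilon^2K^2\int|u_\epsilon|^4/16$, the four quartic terms are $-2$, $19/2$, $-15$ and $7/2$, with sum $-4$. Thus $R_1(u):=R(U_1+W)$ satisfies

$$R_1(u)=2N_0+\frac{\nu^2}{N_0+\nu}+\frac{K^2\epsilon^2}4\Big(\mathcal E(u)+O(|\nu|+\epsilon)\Big). \tag{10}$$

**Minimization.** For $\phi\in\mathcal G$, the function $\Pi\phi$ tends to $\phi$ in $H^1$ and has $\nu=O(\epsilon^2)$. By (10), every $u\in\mathcal O$ with $R_1(u)\le\inf R_1+\epsilon^3$ therefore satisfies

$$\nu=O(\epsilon),\qquad \mathcal E(u)\le\inf_{\mathcal G}\mathcal E+o(1).$$

Rescaling $u$ to mass $M$ moves it by $O(\epsilon)$, so (3) gives $\operatorname{dist}(u,\mathcal G)\le\rho+C\epsilon$. Such $u$ stay a fixed distance from the boundary of $\mathcal O$.

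If moreover $R_1(u)\le\inf R_1+\chi$ with $\chi$ small, Taylor's formula gives $\|R_1'(u)\|\le C_\epsilon\chi^{1/2}$ and $R_1''(u)\ge-C_\epsilon\chi^{1/3}$. We may choose $\chi$ as small as we like at fixed $\epsilon$, so the minimum need not be attained. Put $\beta=e^{-1/\epsilon^2}$. Choose $u$ so that $\|\Pi F\|\le\beta$ and so that the second variation of $R_1$, for a variation $h_1$ of $U_1$, is at least $-\beta\|h_1\|^2$.

The function $\Pi F$ contains only the harmonics $m=\pm1$. Differentiating it in $\theta$ gives

$$\|P_0(0)e_0\|\le C\beta. \tag{11}$$

Pairing it with $U_1$ gives $\Omega^2=2+O(\epsilon^2)$, since $(1-Q)U_1^2=0$. The bound on $U-\sqrt K\,\mathrm{Re}(ue^{-i\theta})$ in the theorem follows from (9) and from interpolation between $L^2$ and $H^1$.

Let $h$ be real, band-limited and in the domain of $J^2$, and put $h_1=(1-Q)h$. The corresponding variation $\tilde h$ of $U_1+W$ satisfies $Q\mathcal H\tilde h=0$, and $\langle\mathcal H\tilde h,\tilde h\rangle$ is the second variation of $R_1$. The operator $Q\mathcal HQ=Q\Lambda Q+O(\epsilon)$ has a bounded inverse, and $h-\tilde h=(Q\mathcal HQ)^{-1}Q\mathcal Hh$. Hence

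$$\langle\mathcal Hh,h\rangle\ge-\beta\|h\|^2-C\|Q\mathcal Hh\|^2. \tag{12}$$

Since $\mathcal H$ is real and symmetric, (12) also holds for complex $h$.

### 2.3. Exponential smallness of the residual

We show that, for some $\sigma_1>0$ independent of $\epsilon$,

$$\|U\|_{\sigma_1}\le C,\qquad \|F\|_0\le Ce^{-\pi\sigma_1/\epsilon}. \tag{13}$$

Since $U$ is band-limited, $\|U\|_\sigma$ is finite and continuous in $\sigma$, and $\|U\|_0\le C_0$. Suppose that $\|U\|_\sigma\le C_0+1$ on an interval $[0,\sigma_*]\subset[0,s]$. On that interval, (7) and (8) give $\|W\|_\sigma\le C\epsilon$, and therefore $\|(1-Q)G(U)\|_\sigma\le C\epsilon$.

The first harmonics satisfy

$$\Pi LU_1=(D^2-2)U_1-\epsilon(1-Q)\Pi G(U)+\Pi F,$$

where $|D^2-2|\le C\epsilon^2(1+|q|)$ and $\|\Pi F\|_\sigma\le\epsilon^2$. Multiply by $w_\sigma$, pair with $w_\sigma U_1$, and take real parts. Using $\mathrm{Re}\,(w_\sigma kw_\sigma^{-1})\ge\frac12\inf k$ and $|1-e^{-i\xi}|\ge2|\xi|/\pi$, we obtain

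$$\|qw_\sigma U_1\|^2\le C\big(1+\|qw_\sigma U_1\|\big).$$

Thus $\frac d{d\sigma}\|U_1\|_\sigma\le\|qU_1\|_\sigma\le C$, and $\|U\|_{\sigma_*}\le C_0+C(\sigma_*+\epsilon)$. Continuity proves the first bound in (13) for a small fixed $\sigma_1$. The second follows because $(1-\Pi)F=(1-\Pi)(LU+\epsilon G(U))$ is supported in $|q|\ge\pi/\epsilon$.

By (2) and (13), $A=2+L+O(\epsilon)$ satisfies the hypothesis of (W1) and (W2) with $\sigma=\sigma_1$.

### 2.4. Interaction with the phonons

Because of Umklapp processes, the energy in the moving frame is not definite and gives no stability by itself. We replace it by an estimate at each fixed frequency, on the whole space $L^2(\mathbb R\times\mathbb T)$ and without truncation.

**Lemma.** *There are $b_1,\gamma_0>0$ such that $P(z)$, with the domain of $D^2$, is invertible whenever $\gamma:=|\mathrm{Im}\,z|$ lies in $[e^{-b_1/\epsilon},\gamma_0]$, and then*

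$$\|P(z)^{-1}\|\le C\gamma^{-4}.$$

*Proof.* Since $P(z)^*=P(\bar z)$, it suffices to prove $\|h\|\le C\gamma^{-4}\|P(z)h\|$. Let $\lambda=\mathrm{Re}\,z$ and $\tau=\lambda+m\Omega+c\xi$. Fix $\lambda_0\in(0,0.1)$ and then $\xi_0\in(0,\pi/4)$ so that

$$(\sqrt2+2\lambda_0)^2<2+\inf k,\qquad \omega_1<3/\sqrt2-2\lambda_0,\qquad \xi_0^2\sup k\le\lambda_0 .$$

**Step 1: cutting the wave number axis.** For $j\in\mathbb Z$, let $\mu_j\in(-\Omega/2,\Omega/2]$ be congruent to $\lambda+2\pi jc$ modulo $\Omega$. Call $j$ *resonant* if $|\mu_j|<\lambda_0$. Cut the $\xi$ axis at $(2j\pm1)\pi$ for resonant $j$, and at $2\pi j$ for all other $j$. Each resulting interval is either a resonant cell $|\xi-2\pi j|\le\pi$, or has length at most $2\pi$ and a nonresonant endpoint $2\pi j$.

Call a harmonic *off-band* on a bounded interval if the values of $\tau^2$ there lie a fixed distance below, or a fixed distance above, the spectrum of the compression of $2+L$ to that interval. The compression of $2+L-\tau^2$ is then definite.

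Consider a sum of off-band pieces whose intervals either coincide or are a fixed distance apart. The operator $L$ is diagonal in $m$, and by (W2) it couples separated intervals exponentially weakly. The remaining terms of $P(z)$ are $\gamma^2\mp2i\gamma\tau+O(\epsilon)$. For small $\gamma_0$, the compression $P_c$ of $P(z)$ to such a sum therefore satisfies

$$\|(1+\tau^2)h\|\le C\|P_ch\|. \tag{14}$$

Every harmonic is off-band on the $\xi_0$-neighbourhood of a cut:

- Near a cut $2\pi j$, the compression of $2+L$ lies in $[2,2+\lambda_0]$, while $|\tau^2-2|\ge\sqrt2\lambda_0-O(\epsilon)$.
- Near a cut $(2j\pm1)\pi$, it lies in $[2+2\inf k,\omega_1^2]$, while $|\tau|\le\sqrt2+2\lambda_0$ or $|\tau|\ge2\sqrt2-2\lambda_0$.

**Step 2: nonresonant intervals.** On such an interval $I$, relabel the harmonics so that $\tau=\mu_j+m\Omega+O(\epsilon)$. Suppose $\mu_j>0$; the other case is symmetric. For $m=0,-1$ we have $|\tau|\le\sqrt2-\lambda_0+O(\epsilon)$. For $|m|\ge2$ we have $|\tau|\ge3/\sqrt2-O(\epsilon)$. So every harmonic except $m=1$ is off-band, and $\tau\ge1$ for $m=1$.

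Let $h$ be supported in $I$ and put $f=1_IP(z)h$. Write $h=h_1+h_2$, where $h_1$ is the harmonic $m=1$. By (14),

$$\|(1+\tau^2)h_2\|\le C(\|f\|+\epsilon\|h\|).$$

Since $A$ is self-adjoint, $|\mathrm{Im}\langle f,h\rangle|=2\gamma|\langle\tau h,h\rangle|$. Hence

$$\|h_1\|^2\le\frac{\|f\|\,\|h\|}{2\gamma}+C(\|f\|+\epsilon\|h\|)^2 .$$

Together these give $\|h\|\le C\|f\|/\gamma$.

**Step 3: resonant cells.** Multiplication by $e^{i(2\pi jX/\epsilon-m\theta)}$ commutes with $A$ and shifts $D$ by $m\Omega+2\pi jc$. It therefore suffices to treat $P_0(z)$ with $|\lambda|<\lambda_0$. All harmonics $m\ne\pm1$ are then off-band.

Let $\|h\|=1$, $f=P_0(z)h$ and $d=\|f\|+\beta$. Write $h=\alpha e_0+h_\perp$ with $h_\perp\perp e_0$, and put $p=\langle h_\perp,De_0\rangle$. We use the identity $P_0(z)=P_0(0)-z(2D+z)$. Pairing $f$ with $e_0$ and using (11) gives

$$\alpha z=-2p+O(d/|z|). \tag{15}$$

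Next, $P_0(z)h_\perp=\alpha z(2D+z)e_0+O(d)$. Substituting (15) gives two equivalent equations, with $\|f'\|\le Cd/|z|$:

$$P_0(z)h_\perp=-2p(2D+z)e_0+f', \tag{16}$$

$$\mathcal Hh_\perp=z(2D+z)h_\perp-2pz\,e_0+f'. \tag{17}$$

Pair (17) with $h_\perp$, multiply by $\bar z$, and take imaginary parts. The term containing $D$ drops out, leaving

$$\langle\mathcal Hh_\perp,h_\perp\rangle+|z|^2\|h_\perp\|^2\le Cd\,\|h_\perp\|/\gamma. \tag{18}$$

Now apply $Q$ to (16). We have $QP_0(z)(1-Q)=O(\epsilon)$ and $|p|\le C\|h_\perp\|$, and (9) gives $\|(1+|D|)Qe_0\|\le C\epsilon$. So (14) yields

$$\|(1+|D|)Qh_\perp\|\le C(\epsilon\|h_\perp\|+d/|z|).$$

Inserting this in (17) gives

$$\|Q\mathcal Hh_\perp\|\le C(\epsilon|z|\,\|h_\perp\|+d/|z|).$$

Combine this with (12) and (18). Since $\beta\ll\gamma^2\le|z|^2$,

$$\tfrac12\gamma^2\|h_\perp\|^2\le Cd\,\|h_\perp\|/\gamma+Cd^2/\gamma^2 .$$

Thus $\|h_\perp\|\le Cd\gamma^{-3}$, and (15) gives $|\alpha|\le Cd\gamma^{-4}$. Since $\|h\|=1$ and $\beta\ll\gamma^4$, we conclude that $\|f\|\ge\gamma^4/C$.

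**Step 4: joining the intervals.** Let $f=P(z)h$. Let $\Gamma$ and $\Gamma'$ be the unions of the $\xi_0$- and $\xi_0/2$-neighbourhoods of the cuts, and put

$$w=\exp\Big(\frac{s'}{\epsilon}\min\{\operatorname{dist}(\xi,\Gamma^c),\xi_0/2\}\Big).$$

By (14) and (W1), the operator $1_\Gamma wP(z)w^{-1}1_\Gamma$ is uniformly bounded below for a small fixed $s'\le\sigma_1/2$. The operator $1_\Gamma wP(z)w^{-1}1_{\Gamma^c}$ is uniformly bounded, since only $A$ contributes to it. As $w=1$ outside $\Gamma$, we get $\|1_\Gamma wh\|\le C(\|wf\|+\|h\|)$. The weight takes its maximum throughout $\Gamma'$, so

$$\|1_{\Gamma'}h\|\le C\|f\|+Ce^{-s'\xi_0/(2\epsilon)}\|h\|. \tag{19}$$

Let $P^\sharp=\sum_I1_IP(z)1_I$, summed over the intervals of Step 1. The difference $P(z)-P^\sharp$ is uniformly bounded and links only different intervals. Acting on $h-1_{\Gamma'}h$, it changes $\xi$ by at least $\xi_0/2$, so (W2) applies. With Steps 2 and 3 and (19), this gives

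$$\gamma^4\|h\|\le C\|P^\sharp h\|\le C\|f\|+Ce^{-s'\xi_0/(2\epsilon)}\|h\| .$$

Taking $b_1=s'\xi_0/10$ absorbs the last term. ∎

### 2.5. Long-time motion on the lattice

We return to the time domain by treating the phase as a variable, following Howland [1974], and by the Laplace transform argument familiar from Prüss [1984].

For $(X_0,\theta_0)\in[0,\epsilon)\times\mathbb T$, evaluate the coefficients of $A$ along

$$X=X_0+\epsilon(n-ct),\qquad \theta=\theta_0+\Omega t. \tag{20}$$

This gives a linear lattice equation $\ddot r+A(t)r=0$. Let $S_{X_0,\theta_0}(t)$ be its propagator on $\ell^2\times\ell^2$. We claim that

$$\|S_{X_0,\theta_0}(t)\|\le C(1+t)^4\qquad\text{for }t\ge0,\quad 1+t\le\gamma_0e^{b_1/\epsilon}. \tag{21}$$

Since $1\le A(t)\le C$ and $\|\dot A(t)\|\le C\epsilon$, differentiating $\|\dot r\|^2+\langle Ar,r\rangle$ first gives the rough bound $Ce^{C\epsilon t}$.

Take data in $L^2(\mathbb R\times\mathbb T)^2$ of norm one, and solve along all the lines (20) at once. The result $Z(t,X,\theta)$ satisfies

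$$(\partial_t-iD)^2Z+AZ=0 .$$

Let $\chi(t)$ now be a smooth function equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $\chi Z$ solves the same equation with the source $f=2\chi'(\partial_t-iD)Z+\chi''Z$. This source is supported in $0\le t\le1$ and has $L^2$ norm at most $C$.

For $\mathrm{Im}\,z>\gamma_0/2$, the rough bound allows us to form $\tilde Z(z)=\int e^{izt}\chi Z\,dt$, and $P(z)\tilde Z=\tilde f$. By the lemma, $\tilde Z$ continues analytically to $\mathrm{Im}\,z>\gamma$ for any $\gamma\in[e^{-b_1/\epsilon},\gamma_0]$. Its $L^2$ norms on horizontal lines are at most $C\gamma^{-4}$. The Paley-Wiener theorem gives

$$\int_1^\infty e^{-2\gamma t}\|Z(t)\|^2dt\le C\gamma^{-8}.$$

Along each line (20), $\ddot r=-A(t)r$ with $A(t)$ bounded, so $\|r(t)\|_*\le C\|r\|_{L^2([t,t+1];\ell^2)}$. For $t\ge1$, choosing $\gamma=\gamma_0/(1+t)$ bounds the direct integral of the operators $S_{X_0,\theta_0}(t)$ by $C(1+t)^4$. For $t\le1$ the rough bound suffices.

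This proves (21) for almost every $(X_0,\theta_0)$. The propagator is norm continuous in these parameters, so (21) holds for all of them. Changing the initial time only changes $(X_0,\theta_0)$ and shifts $n$, so the bound holds from any initial time.

Finally, let $y=Y+r$ solve (1). The sampling inequality $\sum_n|f(X_0+\epsilon n)|^2\le C\epsilon^{-1}\|f\|_{H^1}^2$ shows that $Y(t)$ and $\dot Y(t)$ lie in $\ell^2$. Together with (13), it shows that, while $\|r\|_*\le1$,

$$\|\ddot r+A(t)r\|_{\ell^2}\le Ce^{-\pi\sigma_1/\epsilon}+C\|r\|_{\ell^2}^2 .$$

Put $b=\min(b_1/2,\sigma_1/4)$ and $x(t)=\sup_{[0,t]}\|r\|_*$. For $t\le T\le e^{b/\epsilon}$, Duhamel's formula and (21) give

$$x\le x_0+C_1T^5x^2,\qquad x_0=C_1\big(T^4\delta+T^5e^{-\pi\sigma_1/\epsilon}\big).$$

We have $T^{10}e^{-\pi\sigma_1/\epsilon}\to0$ as $\epsilon\to0$. Hence $4C_1T^5x_0<1$ when $\delta\le T^{-9}/C$ with $C$ large. By continuity, the solution exists on $[0,T]$ and $x\le2x_0$ there. This implies (4) and proves the theorem. ∎

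## 3. Conclusion

An energy barrier for the envelope is enough to make a breather of the Peyrard-Bishop lattice travel with an enzyme for an exponentially long time. Every analytic soft defect provides such a barrier, for every envelope mass and scaled speed, and its binding energy grows with the speed. Weak, narrow stiff defects provide one below the critical speed (6). Without a defect, the theorem gives the same lifetime and stability bound for free moving breathers.

The result has limits. It is asymptotic, and $b$ and $\epsilon_0$ have not been evaluated, so it makes no numerical prediction for a defect of twenty base pairs. It does not cover a sharp step, and it concerns holding a breather rather than capturing a distant one. The allowed perturbations shrink as $T^{-9}$, an exponent that is not optimized. On their shorter time scale, and for their equation, Bernier & Faou [2018] allow larger perturbations.

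Sequence disorder, thermal noise and an enzyme that pauses all destroy the steady moving frame used here. They are natural next problems.
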